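\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition}
\def\vt{\vartheta}
\def\L{\mathcal{L}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\rr{\mathfrak{r}}
\def\vol{\mathrm{vol}}
\def\hook{\mathbin{\lrcorner}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{\bf The admissible teleparallel structures.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Teleparallel geometry describes gravity by a coframe field $\vt^a$ on an $n$-dimensional manifold. It gives a reformulation of general relativity, and it underlies premetric gravity, in which the field equations are written before any metric is chosen \cite{IHO}.

A teleparallel structure is a class of coframes related by constant matrices from a group $G\subset GL(n,\R)$. Itin \cite{Itin} asked which groups lead to sensible physical models. He examined the orthogonal group, the symplectic group and their intersection, and reported 3, 1 and 16 quadratic Lagrangians for them. The first family is that of Rumpf \cite{Rumpf}.

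Invariant Lagrangians have since been found for other groups fixed in advance, for instance $SU(2)$ \cite{BK}. The general quadratic Lagrangian, with 300 parameters for $n=4$, was decomposed in \cite{IOBH}, where a metric enters as an extra datum in the constitutive law. We know of no classification of the groups themselves. We take up Itin's question in the following form:

\smallskip
{\it For which groups is there an invariant quadratic Lagrangian with an invertible constitutive law?}
\smallskip

We answer it for all connected groups in all dimensions $n\ge3$. No metric is assumed, and the group need not be closed, reductive or irreducible.

\medskip
Put $V=\R^n$ and $\vol=\vt^1\wedge\dots\wedge\vt^n$, and let $e_a$ be the dual frame. The torsion $C$, given by $d\vt^a=\frac12{C^a}_{bc}\vt^b\wedge\vt^c$, takes values in $T=V\otimes\Lambda^2V^*$. A quadratic Lagrangian has the form
\begin{equation}\label{L}
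\L=\tfrac12\,Q(C,C)\,\vol ,
\end{equation}
where $Q$ is a constant symmetric bilinear form on $T$, the constitutive tensor of \cite{IOBH}. We call $\L$ {\it regular} if $Q$ is non-degenerate. This means that the field strength $d\vt^a$ can be recovered from the excitation $\partial\L/\partial(d\vt^a)$. A connected Lie subgroup $G\subset GL(V)$ is {\it admissible} if its constant transformations of the coframe leave some regular Lagrangian unchanged.

A {\it metric} will mean a non-degenerate symmetric form $\eta$ of any signature. Given one, the teleparallel form of the Einstein--Hilbert Lagrangian is
\begin{equation}\label{E}
\L_E=\Big(\tfrac14C_{abc}C^{abc}+\tfrac12C_{abc}C^{bac}-C_aC^a\Big)\vol,\qquad C_a={C^b}_{ba}.
\end{equation}
On the tensor, trace and axial parts of the torsion the bracket equals $C_{abc}C^{abc}$ times $\frac12$, $-\frac{n-2}2$ and $-\frac14$. Thus $\L_E$ is regular, and every connected group that preserves a metric is admissible. Our main result finds all the other admissible groups.

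\begin{theorem}\label{main}
Let $n\ge3$. A connected Lie subgroup $G\subset GL(V)$ is admissible if and only if one of the following holds.

{\rm (R)} $G$ preserves a metric on $V$.

{\rm (RS)} $V=A\oplus B$ with non-zero invariant subspaces $A$ and $B$, and $G$ preserves a metric on $A$, a symplectic form on $B$, and a symplectic form on $N=S^2A\oplus\Lambda^2B$.
\end{theorem}

\begin{corollary}
Let $G$ be connected and $n\ge3$.

{\rm 1)} An irreducible group $G$ is admissible if and only if it preserves a metric.

{\rm 2)} If $n\equiv1,2\pmod4$, the same is true for every $G$. In each dimension $n\equiv0,3\pmod 4$ there is an admissible group that preserves no metric.

{\rm 3)} For $n=4$ the admissible groups are, up to conjugacy, the connected subgroups of
$$SO(4),\quad SO(1,3),\quad SO(2,2),\quad SO(2)\times SL(2,\R),\quad SO(1,1)\times SL(2,\R),$$
where the last two groups act on $\R^2\oplus\R^2$.

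{\rm 4)} An admissible group has dimension at most $n(n-1)/2$. Equality holds only for the groups $SO_0(p,q)$ with $p+q=n$ and, when $n=3$, for $SL(2,\R)$ acting on $\R\oplus\R^2$.
\end{corollary}

The theorem also restricts local symmetry. We call a connected group $G$ a {\it gauge group} of $\L$ if it leaves $\L$ invariant and if, in addition, the action is stationary at every coframe under $\delta\vt=\varphi X\vt$. Here $X$ is any element of the Lie algebra $\g$ and $\varphi$ is any function of compact support.

\begin{theorem}\label{gauge}
Let $\L$ be regular and $n\ge 3$.

{\rm 1)} $\L$ has a gauge group of the largest possible dimension, $n(n-1)/2$, if and only if for some metric $\eta$ and some constants $c,c'$
$$\L=c\,\L_E\quad(n\ne4),\qquad \L=c\,\L_E+c'\,\eta_{ab}\,d\vt^a\wedge d\vt^b\quad(n=4).$$

{\rm 2)} For $n=4$, every gauge group of $\L$ of dimension at least two preserves a metric.
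\end{theorem}

The term with $c'$ is exact. It is classical that local Lorentz invariance selects (\ref{E}) \cite{Cho,IHO}. In Theorem \ref{gauge} only the number of local symmetries is prescribed, and the metric is derived. A related result is the Weyl--Cartan theorem \cite{KN}, which derives the metric from a different postulate, the existence of a unique torsion-free connection.

\medskip
The proof of Theorem \ref{main} has three steps. We first reduce to completely reducible groups. We then show that $V$ is isomorphic to $V^*$. Finally we determine when part of this isomorphism has to be skew.

Invariance of (\ref{L}) under $X\in\mathfrak{gl}(V)$ reads
\begin{equation}\label{inv}
Q(XC,C')+Q(C,XC')+(\tr X)\,Q(C,C')=0 .
\end{equation}
Its solutions form the {\it symmetry algebra} of $Q$. The first step uses the minimal vector and slice arguments of invariant theory \cite{KempfNess,Luna,RS}.

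\begin{lemma}\label{red}
The symmetry algebra of a non-degenerate $Q$ lies in $\mathfrak{sl}(V)$. It is conjugate to a subalgebra of the symmetry algebra $\rr$ of a non-degenerate form $Q_0$, where $\rr$ acts completely reducibly on $V$.
\end{lemma}

\begin{proof}
The trace of $X$ on $T$ is $-\binom n2\tr X$, and $\dim T=n\binom n2$. Contracting (\ref{inv}) with $Q^{-1}$ gives $(n-2)\binom n2\tr X=0$.

Give $S^2T^*$ the Euclidean product induced from $\R^n$, so that the transpose $X^t$ acts as the adjoint of $X$. Let $Q_0$ be a point of least norm in the closure of the $SL(V)$-orbit of $Q$. The determinant of the form is constant on the orbit, so $Q_0$ is non-degenerate. By minimality, $\langle YQ_0,Q_0\rangle=0$ for all $Y\in\mathfrak{sl}(V)$. If $XQ_0=0$, then
$$\|X^tQ_0\|^2=\langle[X,X^t]Q_0,Q_0\rangle=0 .$$
Hence $\rr$ is closed under transposition. Orthogonal complements of $\rr$-invariant subspaces are therefore invariant, which gives complete reducibility.

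In particular, $S=(\mathfrak{sl}(V)Q_0)^\perp$ is $\rr$-invariant. The map $(h,\nu)\mapsto h(Q_0+\nu)$ on $SL(V)\times S$ is a submersion at $(1,0)$. So the orbit of $Q$ contains points $Q_0+\nu$ with $\nu\in S$ arbitrarily small.

Fix a complement $\mathfrak m$ to $\rr$ in $\mathfrak{sl}(V)$. Suppose that $Y+Z$ annihilates $Q_0+\nu$, with $Y\in\rr$ and $Z\in\mathfrak m$. Then $ZQ_0+Z\nu+Y\nu=0$. Since $Y\nu\in S$ is orthogonal to $ZQ_0$, we get $\|ZQ_0\|\le\|Z\nu\|$. The map $Z\mapsto ZQ_0$ is injective on $\mathfrak m$, so for small $\nu$ this forces $Z=0$.
\end{proof}

The form $Q_0$ identifies the $\rr$-modules $T$ and $T^*$. To deduce that $V\cong V^*$ we need an arithmetic argument.

The Mahler measure $M(P)$ of a non-zero Laurent polynomial is the geometric mean of $|P|$ on the unit circle. It is multiplicative, and $M(P)\ge1$ when $P$ has integer coefficients. For an algebraic number $\alpha\neq0$, let $M(\alpha)$ be the measure of its minimal polynomial over $\Z$. Write $\alpha\sim\beta$ for Galois conjugacy. Since $\log M(\alpha)/\deg\alpha$ is the Weil height, we have $M(1/\alpha)=M(\alpha)$ and
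\begin{equation}\label{sq}
M(\alpha^2)=M(\alpha)^2\quad\text{if }\alpha\not\sim-\alpha,\qquad
M(\alpha^2)=M(\alpha)\quad\text{if }\alpha\sim-\alpha .
\end{equation}
The next bounds are known \cite{Smyth,BHM}. We include the short proof, which follows Smyth's method.

\begin{lemma}\label{mahler}
If $\alpha\not\sim1/\alpha$, then $M(\alpha)>1.28$. If in addition $\alpha\sim-1/\alpha$, then $M(\alpha)>1.61$.
\end{lemma}

\begin{proof}
If $\alpha$ is not a unit, then $M=M(\alpha)\ge2$. Otherwise its minimal polynomial $P$ is monic and $P(0)=\pm1$. With $P^*(z)=z^{\deg P}P(1/z)$ we have
$$P(0)P(z)/P^*(z)=1+cz^k+\cdots$$
for some $k\ge1$ and some integer $c\ne0$. If $\alpha\sim-1/\alpha$, then $P\equiv P^*\pmod2$, so $c$ is even.

The left side is a quotient $\phi/\psi$ of finite Blaschke products with $\phi(0)=\psi(0)$ of modulus $1/M$. Their Taylor coefficients satisfy $\phi_k-\psi_k=c\,\psi(0)$. Schwarz's lemma gives $|\phi_k|,|\psi_k|\le1-M^{-2}$. Hence $M-M^{-1}\ge|c|/2$, and both bounds follow.
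\end{proof}

For a function $u(x)$ we write $u_2(x)=u(x^2)$.

\begin{lemma}\label{dual}
Let $f=x^{k_1}+\dots+x^{k_n}$ with $k_i\in\Z$ and $n\ge2$, and let $g(x)=f(1/x)$. If
\begin{equation}\label{char}
f\,(g^2-g_2)=g\,(f^2-f_2),
\end{equation}
then $f=g$.
\end{lemma}

\begin{proof}
Suppose that $D=f-g\ne0$. After dividing the exponents by their greatest common divisor, we may assume that they are not all even. Put $r=f/g$. Equation (\ref{char}) can be written in each of the forms
\begin{equation}\label{three}
\text{(a)}\ \ D=\frac{f_2}f-\frac{g_2}g,\qquad
\text{(b)}\ \ \frac{D_2}D=f+\frac{g_2}g,\qquad
\text{(c)}\ \ \frac{g^2}{g_2}=\frac{r_2-r}{r(r-1)} .
\end{equation}
On the unit circle $|f|=|g|$, so (a) gives $|D|\le2|f_2|/|f|$ there. Since $M(f_2)=M(f)$,
\begin{equation}\label{upper}
M(D)\le2 .
\end{equation}
We shall find a root of $D$ that violates this bound.

Let $k$ be the order of vanishing of $D$ at $1$. Letting $x\to1$ in (b) gives $2^k=n+1$. (This step is borrowed from the problem of recovering a set from its pairwise sums \cite{SS,LM}.) Thus $n$ is odd and $k\ge2$, whence $2\sum k_i=D'(1)=0$. So the exponents are not all odd either, and $g(-x)\ne\pm g(x)$. By (c), the function $r$ is not even.

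The integer $f(-1)=g(-1)$ is odd, so $r(-1)=1=r(1)$. Therefore $r(-x)/r(x)$ is not constant. It is finite and non-zero at $0$ and at $\infty$, so there is a number $\alpha\ne0$ with $\ord_\alpha r\ne\ord_{-\alpha}r$. Changing its sign if necessary, we may assume $\ord_\alpha r\ne0$. As $r$ has rational coefficients, $\alpha$ is algebraic and $\alpha\not\sim-\alpha$.

Since $r(1/x)=1/r(x)$, no zero or pole of $r$ in $\C\setminus\{0\}$ is conjugate to its inverse. In particular, $\alpha$ is not a root of unity, and the numbers $\alpha,\alpha^2,\alpha^4,\dots$ are distinct. Let $\gamma$ be the last of them that is a zero or pole of $r$, and put $\beta=\gamma^2$. Then $\ord_\beta f=\ord_\beta g$; call this number $s$.

At $\gamma$ the two fractions in (a) have the distinct orders $s-\ord_\gamma f$ and $s-\ord_\gamma g$. Their difference $D$ has no pole there, so both orders are non-negative. Hence $s\ge1$, and $D(\beta)=D(1/\beta)=0$.

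If $\beta\not\sim1/\beta$, then (\ref{sq}) and Lemma \ref{mahler} give
$$M(D)\ge M(\beta)^2\ge M(\alpha^2)^2=M(\alpha)^4>1.28^4>2 .$$
If $\beta\sim1/\beta$, then $\gamma\sim\pm1/\gamma$. Since $\gamma\not\sim1/\gamma$, it follows that $\gamma\sim-1/\gamma$ and $\gamma\not\sim-\gamma$. In this case
$$M(D)\ge M(\beta)=M(\gamma)^2>1.61^2>2 .$$
Both cases contradict (\ref{upper}).
\end{proof}

For the last step we recall some representation theory \cite[Ch.~VIII, \S7]{Bourbaki}. Let $\rr$ be as in Lemma \ref{red}. It is reductive, and all tensor modules built from $V$ are completely reducible.

Call a module {\it orthogonal} if it has an invariant metric, and {\it symplectic} if it has an invariant symplectic form. These properties, like self-duality, hold for a real module exactly when they hold for its complexification. Indeed, the determinant is a polynomial on the space of invariant forms of the given type. Weights and irreducible constituents will refer to the complexification.

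By Schur's lemma, a self-dual module is orthogonal if and only if each symplectic irreducible occurs in it with even multiplicity. The same holds with the two words interchanged.

Let $\Gamma$ be the free abelian group generated by the weights of $V$. Put $\sigma=-w_0$, where $w_0$ is the longest element of the Weyl group. The {\it degree} of a weight is its value on the sum of the positive coroots. It is a $\sigma$-invariant integer, and it is even on roots. The irreducible module of highest weight $\lambda$ is self-dual if and only if $\sigma\lambda=\lambda$. In that case it is symplectic if and only if $\lambda$ has odd degree.

Suppose that the weight multiplicities of $Y$ are $\sigma$-invariant, as they are for any self-dual module. Define
$$[Y]=\sum_{\sigma\mu=\mu}(\dim Y_\mu\bmod2)\,e^\mu\ \in\ \mathbb F_2[\Gamma^\sigma].$$
This is the Tate cohomology class of the character, a device used in real $K$-theory \cite{Zib}. The ring $\mathbb F_2[\Gamma^\sigma]$ has no zero divisors. The class is additive. It is also multiplicative, because pairs of weights that are not fixed by $\sigma$ cancel two by two.

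We have $[Z\oplus Z^*]=0$ for every $Z$. The classes of distinct self-dual irreducibles are linearly independent, as their highest weights show. Hence, for self-dual $Y$,
\begin{equation}\label{tate}
[Y]=0\quad\Longleftrightarrow\quad Y\text{ is both orthogonal and symplectic.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $V=A\oplus B$, with an invariant metric on $A$ and an invariant symplectic form on $B$. Their sum identifies $V^*$ with $V$ and induces a non-degenerate invariant form on $T$. Split $T=T_+\oplus T_-$ according to the parity of the number of factors $B$. The two parts are orthogonal to each other. The induced form is symmetric on $T_+$ and skew on
\begin{equation}\label{odd}
T_-\cong B\otimes\big(A\otimes A\oplus\Lambda^2A\oplus\Lambda^2B\big)\cong B\otimes\big(N\oplus\Lambda^2A\oplus\Lambda^2A\big).
\end{equation}

{\it Sufficiency.} In case (R) take $\L_E$. In case (RS) both factors on the right of (\ref{odd}) are symplectic, so $T_-$ also has an invariant metric. Together with the metric on $T_+$ it gives a non-degenerate invariant $Q$. As $G\subset SL(V)$, the Lagrangian (\ref{L}) is invariant.

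{\it Necessity.} Conditions (R) and (RS) pass to conjugates and to subalgebras. By Lemma \ref{red} it is enough to prove one of them for $\rr$.

Choose a homomorphism $\Gamma\to\Z$ that is injective on the set of weights of $V\oplus V^*$. It turns the character of $V$ into a Laurent polynomial $f$, and the character of $T$ into $\frac12f(g^2-g_2)$. Since $T\cong T^*$, equation (\ref{char}) holds. By Lemma \ref{dual}, $V$ and $V^*$ have the same character, so $V\cong V^*$.

Let $A$ be an orthogonal submodule of the real module $V$ of largest dimension, possibly zero, and let $B$ be an invariant complement. If $B=0$, we have (R). Suppose that $B\ne0$.

The module $B$ is self-dual, because $V$ and $A$ are. It has no non-zero invariant symmetric form, since an invariant complement to the kernel of such a form could be added to $A$. Hence its complexification is a sum of pairwise non-isomorphic symplectic irreducibles. So $B$ is symplectic, all its weights have odd degree, and $[B]\ne0$ by (\ref{tate}).

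Both $T$ and $T_+$ are orthogonal. By the multiplicity criterion, so is $T_-$. As $T_-$ is also symplectic, (\ref{tate}) and (\ref{odd}) give
$$0=[T_-]=[B]\,[N].$$
Therefore $[N]=0$, and $N$ is symplectic.

It remains to exclude $A=0$, in which case $N=\Lambda^2B$. Let $B_1$ and $B_3$ be the sums of the weight spaces of $B$ of degree $1$ and $3$ modulo $4$. The map $\mu\mapsto-\mu$ interchanges $[B_1]$ and $[B_3]$, and their sum is $[B]\ne0$. So both are non-zero. The weights of $\Lambda^2B_1$ and $\Lambda^2B_3$ have degree $2$ modulo $4$. Hence the part of $[\Lambda^2B]$ of degree $0$ modulo $4$ is $[B_1][B_3]\ne0$. This contradicts $[N]=0$. Thus $A\neq0$, and (RS) holds.
\end{proof}

\begin{proof}[Proof of the Corollary]
Statement 1) is immediate. In case (RS) write $\dim A=a\ge1$ and $\dim B=2m\ge2$.

2) The dimension of $N$ must be even, and
$$\dim N=\tfrac12a(a+1)+m(2m-1)\equiv\tfrac12n(n+1)\pmod2 .$$
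So (RS) requires $n\equiv0,3\pmod4$. For such $n$, let $SL(2,\R)$ act on $B=\R^2$ in the standard way and on $A$ trivially. Then $N$ is a trivial module of even dimension, so the group is admissible. Every invariant symmetric form on $V$ has $B$ in its kernel.

3) For $n=4$, case (RS) forces $a=2$ and $m=1$. Conversely, for $SO_0(A)\times SL(B)$ the module $N$ is the sum of a trivial plane and the traceless part of $S^2A$. The group acts on both planes with determinant one, so $N$ is symplectic.

4) In case (R) the claim is clear. In case (RS),
$$\dim G\le\dim\big(SO(A)\times Sp(B)\big)=\tfrac12n(n-1)-2m(a-1).$$
So $\dim G=\frac12n(n-1)$ requires $a=1$ and $G=Sp(B)$. If $m\ge2$, the traceless part of $\Lambda^2B$ is an orthogonal irreducible that occurs once in $N$, and then $N$ is not symplectic. Hence $m=1$ and $n=3$.
\end{proof}

We turn to local transformations. For $\xi\in V^*$ and $X\in\mathfrak{gl}(V)$, let $\xi\wedge X\in T$ denote the $V$-valued 2-form $\xi\wedge{X^a}_b\vt^b$. For $C\in T$ put $C^a=\frac12{C^a}_{bc}\vt^b\wedge\vt^c$; here $C^a$ is a 2-form and not the trace in (\ref{E}).

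\begin{lemma}\label{current}
Let $G$ be a gauge group of a Lagrangian (\ref{L}). There is a unique linear map $b:\g\to\Lambda^{n-2}V^*$ such that
\begin{equation}\label{b}
Q(C,\xi\wedge X)\,\vol=\xi\wedge C^a\wedge\big(e_a\hook b(X)\big)
\end{equation}
for all $C$, $\xi$ and $X$. This map is $G$-equivariant. If $\L$ is regular, then $\g$ contains no matrix of rank one.
\end{lemma}

\begin{proof}
By (\ref{inv}), the variation $\delta\vt=\varphi X\vt$ gives
$$\delta\L=Q(C,d\varphi\wedge X)\,\vol=d\varphi\wedge J,\qquad J={j_a}^{cde}\,{C^a}_{de}\;e_c\hook\vol ,$$
where the constants ${j_a}^{cde}$ are skew in $d,e$. The gauge condition says that $dJ=0$ for every coframe.

For $\vt^a=dx^a+\epsilon h^a$, the first order in $\epsilon$ gives ${j_a}^{cde}\partial_c\partial_dh^a_e=0$. So $j$ is totally skew in its upper indices. This means that $J=d\vt^a\wedge K_a$, where the $K_a$ are $(n-3)$-forms with constant coefficients in the coframe. Now
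$$dJ=d\vt^a\wedge d\vt^c\wedge(e_c\hook K_a),$$
and the forms $d\vt^a$ are arbitrary at a point. Hence $e_c\hook K_a=-e_a\hook K_c$. It follows that $b(X)=\vt^a\wedge K_a/(n-2)$ satisfies $e_a\hook b(X)=K_a$, which proves (\ref{b}).

Next, suppose that the right side of (\ref{b}) vanishes for one $\xi\ne0$ and all $C$. Then $\xi\wedge(e_a\hook b(X))=0$ for all $a$. Multiplying by $\vt^a$ and summing gives $\xi\wedge b(X)=0$. Contracting this with $e_a$ gives $\xi(e_a)\,b(X)=0$, so $b(X)=0$. This proves uniqueness. Linearity follows, and so does equivariance, since $\L$ is invariant.

If $X=v\otimes\xi$ has rank one, then $\xi\wedge X=0$, and so $b(X)=0$ by the previous paragraph. For $\xi'$ independent of $\xi$, the non-zero element $\xi'\wedge X$ then lies in the kernel of $Q$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauge}]
1) The stated Lagrangians have the gauge group $SO_0(\eta)$, since up to exact forms they depend only on the metric $\eta_{ab}\vt^a\vt^b$.

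Conversely, let $G$ be a gauge group of dimension $n(n-1)/2$. The Lie algebra of $SL(2,\R)$ acting on $\R\oplus\R^2$ contains matrices of rank one. By Lemma \ref{current} and part 4) of the Corollary, $G=SO_0(\eta)$ for some metric $\eta$.

For this group the elements $\xi\wedge X$ span $T$; this is the existence of the Levi-Civita connection. Hence $b$ determines $Q$ through (\ref{b}). The space of equivariant maps $\mathfrak{so}(\eta)\to\Lambda^{n-2}V^*\cong\mathfrak{so}(\eta)$ has dimension one for $n\ne4$ and two for $n=4$. The stated Lagrangians already fill a space of this dimension.

2) By part 3) of the Corollary we may assume that $\g\subset\mathfrak{so}(A)\oplus\mathfrak{sl}(B)$, where $A$ and $B$ are planes. The ideal $\g\cap\mathfrak{sl}(B)$ is non-zero, since $\dim\g\ge2$. By Lemma \ref{current} it has no non-zero nilpotent element. So it is a line $\R H$ with $H$ semisimple. Such a line is its own normalizer in $\mathfrak{sl}(B)$, whence $\g\subset\mathfrak{so}(A)\oplus\R H$. Since $H$ generates rotations or boosts of $B$, this algebra preserves a metric.
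\end{proof}

Finally we return to the three structures of \cite{Itin}. The orthogonal groups are admissible. The symplectic group is not, and neither is any irreducible connected subgroup of it that preserves no metric.

The Riemannian-symplectic groups are admissible by (R). For the standard metric and symplectic form in dimension $n=2m$, their identity components are $U(m)$ in Euclidean signature and $SO_0(1,1)\times U(m-1)$ in Lorentzian signature. A routine decomposition, of the kind used in \cite{GH}, shows that the number 16 of \cite{Itin} gives all their invariant Lagrangians only in Euclidean signature with $n\ge6$.

\begin{proposition}
For these groups the number of linearly independent invariant Lagrangians (\ref{L}), regular or not, is
$$\begin{array}{l|ccc}
 & n=4 & n=6 & n\ge8\\ \hline
\text{\rm Euclidean} & 11 & 16 & 16\\
\text{\rm Lorentzian} & 36 & 75 & 80
\end{array}$$
\end{proposition}

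\begin{proof}
Let $W=\C^k$ be the standard module of $U(k)$, and put $U=W\oplus W^*$. The central charges in $U\otimes\Lambda^2U$ are $\pm1$ and $\pm3$. So its invariant quadratic forms are counted by the sum of the squared multiplicities in the part of positive charge,
$$(W\otimes\Lambda^2W)\oplus(S^2W\otimes W^*)\oplus2(\Lambda^2W\otimes W^*).$$
With $W$ listed first, the multiplicities are $(1)$ for $k=1$, $(3,1,1)$ for $k=2$ and $(3,2,1,1,1)$ for $k\ge3$. Taking $k=m$ gives the first row.

In the Lorentzian case $k=m-1$. The parts of $T$ of boost weight $\pm2$, $\pm1$ and $0$ are
$$U,\qquad \C\oplus2\Lambda^2U\oplus S^2U,\qquad 3U\oplus(U\otimes\Lambda^2U).$$
The first contributes 2 forms. The second has multiplicities $(4,1,1)$ for $k=1$ and $(4,3,2,2,1,1)$ for $k\ge2$, and contributes 18 or 35. In the third the multiplicity of $W$ is raised by three, which gives 16, 38 and 43 for $k=1$, $k=2$ and $k\ge3$. The sums form the second row.
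\end{proof}

Theorem \ref{main} extends to every Lagrangian $F(C)\,\vol$ that is smooth at $C=0$ and has a non-degenerate Hessian there, since invariance passes to the quadratic term. The $GL(n,\R)$-invariant models of \cite{Slaw} lie outside this class.

Regularity cannot be dropped. The Lagrangian $({C^a}_{a1})^2\,\vol$ depends only on $e_1$ and $\vol$, so it has a gauge group of dimension $n^2-n-1$. We have not classified such singular Lagrangians. Nor does regularity fix the signature of the metric; for that, the hyperbolicity of the field equations has to be studied.

\end{document}
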